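# Adaptive Group Testing in the Linear Regime: Converse Bounds Beyond the Counting Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study adaptive noiseless group testing in which each of $n$ items is defective independently with a fixed probability $p$. We allow exact, one-sided or two-sided approximate recovery. The counting bound says that exact recovery needs about $nh_2(p)$ tests, and to our knowledge no larger linear lower bound was available below Ungar's cutoff $\frac{3-\sqrt5}{2}\approx0.382$. We prove that the counting bound is unattainable for every $p$ between $p^*\approx0.1564$ and this cutoff, where $p^*$ solves $h_2(p)=4p$. This remains true if the goal is only to output a fixed fraction of the defectives, with the bound scaled accordingly. For $0.275\le p\le\frac{3-\sqrt5}{2}$ our converse is tight: pairwise testing is asymptotically optimal among all adaptive algorithms. We also show that pairwise testing is not asymptotically optimal at $p=\frac14$.

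## I. Introduction

In group testing, an unknown set $S\subseteq[n]$ of defective items must be found using pooled tests, where a test is positive exactly when it contains a defective [1]. Each outcome carries at most one bit, so the number of tests is at least the entropy of $S$. This is the *counting bound*, and a basic question is when it can be met [2].

The answer depends on the recovery criterion, of which we consider three kinds:

- In *exact recovery*, the estimate $\hat S$ must equal $S$, either always or with high probability.
- In *two-sided approximate recovery*, a few false positives and a few false negatives are allowed.
- In *one-sided approximate recovery*, $\hat S$ must be a large subset of $S$ (the SUBSET problem) or a small superset of $S$ (the SUPERSET problem).

It also depends on the number of defectives $k$. In the *sparse regime* $k=\Theta(n^\theta)$ with $\theta\in(0,1)$, McMorrow and Scarlett [3] showed that SUBSET can be solved at the counting bound even non-adaptively. This paper concerns the *linear regime* $k=\Theta(n)$. We show that over a wide range of prevalences, the counting bound cannot be met even with adaptive tests and approximate recovery combined.

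### A. Problem Setup

Each item is defective independently with probability $p\in(0,\frac12)$, which is fixed as $n\to\infty$. We write $q=1-p$. An *adaptive algorithm* chooses each test based on the earlier outcomes, possibly using private randomness. It stops after a random number $T$ of tests and outputs $\hat S$.

**Definition 1.** For $\alpha\in[0,1)$, a sequence of algorithms achieves *$\alpha$-recovery* if
$$\mathbb E|\hat S\setminus S|=o(n)\quad\text{and}\quad \mathbb E|\hat S\cap S|\ge(1-\alpha)pn-o(n).$$
We let $\tau(p,\alpha)$ be the infimum of $\liminf_n \mathbb E T/n$ over all such sequences.

This criterion is weak, so a converse for it applies to each of the following problems:

- SUBSET, with $|\hat S|=\lfloor(1-\alpha)pn\rfloor$ and $\mathbb P(\hat S\not\subseteq S)\to0$, for $\alpha>0$.
- SUPERSET, with $|\hat S|\le(1+o(1))pn$ and $\mathbb P(\hat S\not\supseteq S)\to0$. Here $\alpha=0$.
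- Exact recovery with vanishing error probability, and two-sided recovery with $o(n)$ expected errors. Again $\alpha=0$.

A lower bound on $\mathbb ET$ also applies to algorithms with a fixed test budget.

### B. Prior Work

**Sparse regime.** Generalized binary splitting meets the counting bound adaptively [4]. Non-adaptive exact recovery meets it only for $\theta\le\frac{\log2}{1+\log 2}$ [5]. For SUBSET, it is met non-adaptively for all $\theta$, and recovering only a fraction $1-\alpha$ of the defectives reduces the number of tests by the factor $1-\alpha$ [3].

**Linear regime.** Minimizing $\mathbb ET$ is the binomial group testing problem of Sobel and Groll [6]. Ungar [7] proved that individual testing is optimal for exact recovery when $p\ge p_{\rm U}:=\frac{3-\sqrt5}{2}$.

Below $p_{\rm U}$, the optimality results we know of concern *nested* algorithms, in which a positive pool is searched for a defective before anything else is tested. Yao and Hwang [8] showed that pairwise testing is the best nested algorithm for every $n$ when $1-\frac1{\sqrt2}\le p\le p_{\rm U}$, where $1-\frac1{\sqrt2}\approx0.293$. Zaman and Pippenger [9] found the asymptotically best nested algorithm for each $p$. Aldridge [10] showed that a rate above $0.95$ bits per test is achievable for all $p\le\frac12$. For unrestricted algorithms with $p<p_{\rm U}$, we are not aware of an earlier converse that exceeds the counting bound by a constant factor.

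**Worst case.** Let $M(k,n)$ be the least number of adaptive tests that suffices to identify every defective set of size $k$. Hu, Hwang and Wang [11] conjectured that $M(k,n)=n-1$ for $n\le3k$. Du and Hwang [12] proved this for $n\le\frac{21}8k$, and Riccio and Colbourn [13] proved it asymptotically for $k/n>0.369$. Their arguments use the observation that a defective found through a pooled test costs at least two tests. They improve on the counting bound only when $k/n>\frac14$.

Our proof uses an average-case relative of this observation. Bounding the expected progress of a single step is also a familiar method in converses for random access [14].

### C. Achievable Rates Adapted from Prior Works

*Pairwise testing* tests two items together. If the test is negative, both are non-defective. Otherwise the first item is tested alone. If it is negative, the second item is defective. If it is positive, the second item is returned to the population.

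**Theorem 1** (Adapted from [8]–[10]). *For all $p$ and $\alpha$,*
$$\tau(p,\alpha)\le(1-\alpha)\,\tau_{\rm pair}(p),\qquad \tau_{\rm pair}(p):=\frac{2-q^2}{1+q}.$$
*The same number of tests suffices for each problem listed after Definition 1.*

We give the short proof in Appendix B.

### D. Contributions

- We prove a converse for all adaptive algorithms that exceeds the counting bound for every $p\in(p^*,p_{\rm U}]$, where $p^*\approx0.1564$.
- We determine $\tau(p,\alpha)$ exactly for $0.275\le p\le p_{\rm U}$ and every $\alpha$. This interval extends below the range in [8], and the result is not restricted to nested algorithms.
- We show that the endpoint $0.275$ cannot be lowered to $0.25$.
- We deduce that $M(k,n)$ exceeds $\log_2\binom nk$ by a constant factor when $k/n$ tends to a limit in $(p^*,\frac14]$.

### E. Notation

Logarithms are natural unless a base is shown. We write $h(y)=-y\log y-(1-y)\log(1-y)$ and $h_2=h/\log2$. The binary relative entropy is $D(y\|x)$, and $\rho=p/q<1$.

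## II. Main Results

Let $p^*\approx0.1564$ be the unique solution of $h_2(p)=4p$ in $(0,1)$.

**Theorem 2.** *For $0<p\le0.3$ and $\alpha\in[0,1)$,*
$$\tau(p,\alpha)\ge(1-\alpha)\,\tau_0(p),\qquad \tau_0(p):=\max_{0\le\lambda\le(\frac{p}{2-p})^2}\ \frac{h(p)+2\lambda p}{\log(1+e^\lambda)}.$$
*Moreover, $\tau_0(p)>h_2(p)$ whenever $p>p^*$.*

**Theorem 3.** *For $0.275\le p\le p_{\rm U}$ and $\alpha\in[0,1)$,*
$$\tau(p,\alpha)=(1-\alpha)\,\frac{2-q^2}{1+q},$$
*and this is strictly larger than $(1-\alpha)h_2(p)$.*

**Theorem 4.** *For every $\alpha\in[0,1)$, we have $\tau(\frac14,\alpha)<(1-\alpha)\tau_{\rm pair}(\frac14)$.*

The following table gives some values, in tests per item, for $\alpha=0$.

| $p$ | 0.20 | 0.25 | 0.275 | 0.30 | 1/3 |
|---|---|---|---|---|---|
| Counting bound | 0.7219 | 0.8113 | 0.8485 | 0.8813 | 0.9183 |
| Our converse | 0.7226 | 0.8140 | 0.8547 | 0.8882 | 0.9333 |
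| Pairwise testing | 0.7556 | 0.8214 | 0.8547 | 0.8882 | 0.9333 |

**Remark 1** (Discussion on the recovery criterion). In the sparse regime, relaxing exact recovery to SUBSET removes the whole gap to the counting bound for non-adaptive testing [3]. In the range of Theorem 3, by contrast, exact recovery, SUBSET, SUPERSET and two-sided recovery all have the same threshold as the allowed error fraction vanishes. Permitting a fraction $\alpha$ of false negatives is worth no more than ignoring a fraction $\alpha$ of the items.

**Remark 2** (Discussion on nested algorithms). At $p=\frac14$, pairwise testing is the asymptotically best nested algorithm [9], [10]. Theorem 4 therefore shows that nested algorithms can be suboptimal by a constant factor, while Theorem 3 shows that they are asymptotically optimal on $[0.275,p_{\rm U}]$.

The value of $p^*$ has a simple explanation:

- To meet the counting bound, almost every test must be positive with probability close to $\frac12$. Hence about $\frac12nh_2(p)$ tests are positive.
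- We show that a defective can be accounted for by a single positive test only if it is identified by a noticeably unbalanced test.
- Almost every defective therefore uses up two positive tests, which requires $\frac12h_2(p)\ge2p$.

The converse also applies to zero-error testing with a known number of defectives.

**Corollary 1.** *For $0<p\le0.3$ and $k=\lfloor pn\rfloor$, we have $M(k,n)\ge(\tau_0(p)-o(1))n$. In particular, $M(k,n)-\log_2\binom nk=\Omega(n)$ if $p>p^*$.*

## III. Proofs

Every inequality in Lemmas 1, 2 and 4 is linear in expectations. We may therefore condition on the private randomness, and we assume that the algorithm is deterministic.

### A. Proof of Theorem 2 (Converse Beyond the Counting Bound)

**Preliminaries and Roadmap**

We classify the items and tests according to the *history*, meaning the sequence of outcomes so far.

**Definition 2.** An item is *cleared* if it has appeared in a negative test. It is *certified* if it is the only non-cleared item of some positive test. All other items are *open*. A positive test is *live* if it contains no certified item.

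Let $g$, $c$ and $t$ be the numbers of cleared items, certified items and live tests. We identify each live test with its set of open items, which has size at least two, and we count live tests with multiplicity. The *degree* of an open item is the number of live tests containing it.

Cleared items are non-defective and certified items are defective. Call a set of open items *consistent* if it meets every live test. Given the history, the set of open defectives is distributed over the consistent sets with probability proportional to the weight $w(R)=\rho^{|R|}$. The consistent sets form an increasing family, so Harris's inequality (Appendix A) shows that each open item has posterior probability at least $p$ of being defective.

The proof has four steps:

1. An algorithm with few false positives must certify almost all of the defectives that it outputs.
2. If a potential of the form $\gamma g+\beta c+\lambda t$ satisfies a suitable one-step inequality, then certifying defectives requires many tests.
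3. A negative outcome that certifies items while removing few live tests is unlikely.
4. Step 3 yields the one-step inequality for a suitable choice of coefficients.

**Detailed Proof**

In Lemmas 1 and 2, $g$, $c$ and $t$ denote the final values.

**Lemma 1.** *For each integer $L\ge1$, let $C_L=2^{L^2(L+1)}\rho^{-L}$. Then every algorithm satisfies*
$$\mathbb Ec\ \ge\ \mathbb E|\hat S\cap S|-C_L\,\mathbb E|\hat S\setminus S|-\frac{\mathbb ET}{L}.$$

*Proof.* Fix the final history. For a consistent set $R$ and an item $u\in R$, define
$$s_u(R)=\sum_{\text{live }e\ni u}\frac1{|e\cap R|}.$$
Then $\sum_{u\in R}s_u(R)=t\le T$, so at most $T/L$ items $u\in R$ have $s_u(R)>L$.

Let $R$ now be the set of open defectives. We claim that each open item $u$ satisfies
$$\mathbb P(u\in R,\ s_u(R)\le L\mid\text{history})\le C_L\,\mathbb P(u\notin R\mid\text{history}).\tag{1}$$

Take $R\ni u$ with $s_u(R)\le L$. At most $L$ live tests $e$ have $e\cap R=\{u\}$. From each of them pick the smallest item other than $u$, and call the resulting set $X$. The set $R'=(R\setminus\{u\})\cup X$ is consistent, omits $u$, and has $w(R')\ge\rho^Lw(R)$.

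To count the preimages of a given $R'$, let $\mathcal E$ be the collection of live tests $e\ni u$ with $|e\cap R'|\le L$. If $R$ is a preimage, each $e\in\mathcal E$ contributes at least $\frac1{L+1}$ to $s_u(R)$, so $|\mathcal E|\le L(L+1)$. Each item of $X$ lies in a test $e\ni u$ with $e\cap R'\subseteq X$, and this test belongs to $\mathcal E$. Hence $X$ is a subset of $\bigcup_{e\in\mathcal E}(e\cap R')$, a set that depends only on $R'$ and has size at most $L^2(L+1)$. Since $R'$ and $X$ determine $R$, this proves (1).

Each item of $\hat S\cap S$ is certified, or is open with $s_u>L$, or is open with $s_u\le L$. The estimate $\hat S$ is determined by the history, so we can sum (1) over the open items of $\hat S$. Taking expectations proves the lemma. ∎

Next, consider the potential
$$Z=\gamma g+\beta c+\lambda t.$$

**Definition 3.** A quadruple $(\gamma,\beta,\lambda,\kappa)$ with $\gamma\ge\log q$, $\lambda\ge0$ and $\kappa>0$ is *admissible* if, for every history and every possible next test,
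$$h(y)+\mathbb E[\Delta Z\mid\text{history}]\le\kappa.\tag{2}$$
Here $y$ is the conditional probability that the test is negative, and $\Delta Z$ is the resulting change in $Z$.

**Lemma 2.** *Let $(\gamma,\beta,\lambda,\kappa)$ be admissible, and suppose that $\bar\tau:=(h(p)+\beta p+\gamma q)/\kappa$ is positive. Then every algorithm satisfies $\mathbb ET\ge\bar\tau\,\mathbb Ec/p$. Consequently, $\tau(p,\alpha)\ge(1-\alpha)\bar\tau$.*

*Proof.* Let $P$ be the probability of the final history. Summing (2) over the tests and applying the chain rule gives
$$\mathbb E\log\frac1P+\mathbb EZ\le\kappa\,\mathbb ET.$$
The history fixes the status of $c$ defectives and $g$ non-defectives, so $P\le p^cq^g$. Since $\lambda t\ge0$, we obtain
$$\kappa\,\mathbb ET\ge\Big(\log\frac1p+\beta\Big)\mathbb Ec+\Big(\log\frac1q+\gamma\Big)\mathbb Eg.\tag{3}$$

Every open item has posterior probability at least $p$, so
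$$pn=\mathbb E|S|\ge\mathbb E[c+p(n-c-g)].$$
This rearranges to $\mathbb Eg\ge\frac qp\,\mathbb Ec$. The coefficient of $\mathbb Eg$ in (3) is non-negative, and substituting gives the first claim.

For the second claim, it suffices to consider sequences along which $\mathbb ET=O(n)$. Applying Lemma 1, and letting $n\to\infty$ and then $L\to\infty$, gives $\mathbb Ec\ge(1-\alpha)pn-o(n)$. ∎

We now describe the effect of one test. A test that contains a certified item, or no open item, has a known outcome and leaves $Z$ unchanged, so (2) holds. For any other test, let $A$ be its set of open items, and let $m=|A|\ge1$.

*Positive outcome.* If $m\ge2$, the test becomes live and nothing else changes. If $m=1$ and the tested item has degree $d$, that item is certified and $d$ tests stop being live. Thus
$$\Delta Z=\lambda\ \ (m\ge2),\qquad \Delta Z=\beta-\lambda d\ \ (m=1).\tag{4}$$

*Negative outcome.* The items of $A$ are cleared. The newly certified items form the set
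$$F=\{u:\ e\setminus A=\{u\}\text{ for some live test }e\},$$
where we set $F=\emptyset$ if $y=0$. For $u\in F$, let $j_u\ge1$ be the number of live tests $e$ with $e\cap F=\{u\}$. All of these tests stop being live, so
$$\Delta Z\le\gamma m+\sum_{u\in F}(\beta-\lambda j_u).\tag{5}$$
If $m=1$, distinct items of $F$ arise from distinct live tests containing the tested item, so $|F|\le d$.

**Lemma 3.** *The probability of a negative outcome satisfies*
$$y\le\frac{q^m}{1+q\sum_{u\in F}p^{\,j_u-1}}.$$

*Proof.* We may assume $y>0$. Let $\Omega$ be the family of consistent sets, and let $\Omega_0$ consist of those disjoint from $A$, so that $y=w(\Omega_0)/w(\Omega)$. Define
$$\Omega_1=\{R\cup B:R\in\Omega_0,\ B\subseteq A\}.$$
This is an increasing subfamily of $\Omega$, all of its members contain $F$, and
$$w(\Omega_1)=(1+\rho)^mw(\Omega_0)=q^{-m}w(\Omega_0).$$

Fix $u\in F$. From each of the $j_u$ live tests with $e\cap F=\{u\}$, pick an item other than $u$. By Harris's inequality, the members of $\Omega_1$ that contain all the chosen items have total weight at least $p^{j_u}w(\Omega_1)$.

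Deleting $u$ from such a member leaves a consistent set. Indeed, each live test containing $u$ also contains a chosen item or another item of $F$. The deletion multiplies the weight by $1/\rho$. The resulting sets omit $u$ and no other item of $F$, so they lie outside $\Omega_1$ and are different for different $u$. Hence
$$w(\Omega)\ge w(\Omega_1)\Big(1+\sum_{u\in F}\frac{p^{j_u}}{\rho}\Big),$$
and the lemma follows since $p/\rho=q$. ∎

In the remainder of Section III-A and in Section III-B, $a$ and $b$ denote the numbers of items $u\in F$ with $j_u=1$ and $j_u=2$, respectively.

**Lemma 4.** *If $p\le0.3$ and $0\le\lambda\le(\frac p{2-p})^2$, then $(0,2\lambda,\lambda,\log(1+e^\lambda))$ is admissible.*

*Proof.* We have $\lambda\le0.032$, and $\kappa\ge\log2+\frac\lambda2$ by convexity.

If $m=1$ and $d=0$, the left-hand side of (2) is
$$h(p)+2\lambda p\le0.611+0.020<\log2.$$

In every other case, (4) and (5) give $\Delta Z\le\lambda$ after a positive outcome and $\Delta Z\le\lambda a$ after a negative one. It therefore suffices to prove
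$$h(y)+\lambda(1-y)+\lambda ay\le\kappa.$$

For $a=0$, this holds for every $y$, because $\max_y\{h(y)+\lambda(1-y)\}=\log(1+e^\lambda)$. For $a\ge1$, Pinsker's inequality gives $h(y)\le\log2-2(\frac12-y)^2$, so it suffices that
$$\lambda\Big(\frac12+(a-1)y\Big)\le2\Big(\frac12-y\Big)^2.\tag{6}$$
By Lemma 3, $y\le\frac q{1+qa}$.

- If $a=1$, then $\frac12-y\ge\frac{p}{2(2-p)}$, and (6) follows from the bound on $\lambda$.
- If $a\ge2$, then $y\le\frac13$ and $(a-1)y\le1$. Hence (6) follows from $\frac32\lambda\le0.048<\frac1{18}$. ∎

Lemmas 2 and 4 give $\tau(p,\alpha)\ge(1-\alpha)\tau_0(p)$. The function maximized in the definition of $\tau_0$ equals $h_2(p)$ at $\lambda=0$. Its derivative there is
$$\frac{4p-h_2(p)}{2\log2}.$$
Since $h_2(p)/p$ is strictly decreasing, this derivative is positive for $p>p^*$. This completes the proof of Theorem 2. ∎

### B. Proof of Theorem 3 (Optimality of Pairwise Testing)

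**Preliminaries and Roadmap**

The upper bound is Theorem 1. For the lower bound, we choose coefficients that make (2) an equality for the two kinds of test used by pairwise testing. We then check (2) for all other tests.

The two tests of pairwise testing are negative with probabilities
$$x=q^2\qquad\text{and}\qquad y_1=\frac q{1+q}.$$
Define
$$\ell=\log\frac{1-x}{x},\qquad \Gamma=-\log(1-x)-h(y_1).$$
We choose $\gamma$ and an auxiliary parameter $\zeta$ as follows:

- **Case 1** ($\Gamma\le0$): $\ \gamma=\zeta=\dfrac{\Gamma}{1+y_1}$.
- **Case 2** ($\Gamma>0$): $\ \gamma=4\zeta=\dfrac{\Gamma}{y_1+1/4}$.

In both cases $\zeta+y_1\gamma=\Gamma$. We then set
$$\lambda=\ell+2\gamma,\qquad\beta=2\lambda+\zeta,\qquad\kappa=2\gamma-\log x,\qquad\nu=\lambda+\zeta.$$
The following elementary estimates are proved in Appendix C.

**Lemma 5.** *Let $0.275\le p\le p_{\rm U}$.*

*(i) In Case 1, $\lambda\ge0$, $\ \max\{\log q,-\ell\}\le\gamma\le0$, and $\nu\le0.12$.*

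*(ii) In Case 2, $p<0.3$, $\ 0<\gamma\le0.1$, $\ \lambda\ge3\zeta$, and $\nu\le0.13$.*

In particular, in both cases $\gamma\ge\log q$, $\lambda\ge\max\{0,\zeta\}$, and $\kappa=\lambda-\log(1-x)>0$.

**Detailed Proof**

Direct substitution gives, for every $y$,
$$\kappa-h(y)-\lambda(1-y)-2\gamma y=D(y\|x).\tag{7}$$
The summand $\beta-\lambda j_u$ in (5) equals $\nu$ if $j_u=1$, equals $\zeta$ if $j_u=2$, and is non-positive otherwise. By (4), (5) and (7), inequality (2) follows from the statements below.

If $m\ge2$, we need
$$D(y\|x)\ge y\big[(m-2)\gamma+a\nu+b\zeta\big].\tag{8}$$
If $m=1$ and $d\ge1$, we need
$$D(y\|x)\ge y\big[-\gamma+a\nu+b\zeta\big]+(1-y)\big[\zeta-\lambda(d-1)\big].\tag{9}$$
If $m=1$ and $d=0$, we need
$$h(p)+\beta p+\gamma q\le\kappa.\tag{10}$$

*Step 1: The value of $\bar\tau$, and proof of (10).* Define
$$\phi(y)=D(y\|x)-y(\nu-\gamma)-(1-y)\zeta.$$
Since $D(y_1\|x)=\Gamma+y_1\ell$ and $\zeta+y_1\gamma=\Gamma$, we have $\phi(y_1)=0$. By (7) at $y=x$ and at $y=y_1$,
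$$h(x)+\lambda(1-x)+2\gamma x=\kappa,\qquad h(y_1)+\gamma y_1+\beta-\lambda=\kappa.$$
Add $1-x$ times the second identity to the first, and use
$$1-x=p(1+q),\qquad 2x+(1-x)y_1=q(1+q),\qquad h(x)+(1-x)h(y_1)=(1+q)h(p).$$
This gives
$$(1+q)\big(h(p)+\beta p+\gamma q\big)=(2-x)\kappa,$$
so $\bar\tau=\tau_{\rm pair}(p)$. For $p\le p_{\rm U}$ we have $q^2+q\ge1$, and hence $\tau_{\rm pair}(p)\le1$. This is (10).

*Step 2: Proof of (8).* Let $W=q^{-(m-2)}(1+qa+pqb)$. Lemma 3 gives $y\le x/W$, and therefore
$$x-y\ge y(W-1),\qquad x-y\ge x\Big(1-\frac1W\Big).$$
Multiplying these and applying Pinsker's inequality gives
$$D(y\|x)\ge2x\Big(1-\frac1W\Big)\,y\,\big[\rho(m-2)+qa+pqb\big],\tag{11}$$
where we used $1/q=1+\rho$ to bound $W-1$ from below.

In Case 1, $\gamma=\zeta\le0$, so (8) is trivial if $a=0$. If $a\ge1$, then $W\ge1+q$. By (11), it suffices that $\nu\le\frac{2q^4}{1+q}$. This holds because the right-hand side is at least $0.18$ for $p\le p_{\rm U}$.

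In Case 2, first suppose that $m\ge3$ or $a\ge1$. Then $W\ge1/q$, and by (11) it suffices that
$$\gamma\le2p^2q,\qquad\nu\le2pq^3,\qquad\zeta\le2p^2q^3.$$
Otherwise $m=2$ and $a=0$. Then either $b=0$ and (8) is trivial, or $W\ge1+pq$ and it suffices that
$$\zeta\le\frac{2p^2q^4}{1+pq}.$$
For $0.275\le p\le0.3$, we have
$$2p^2q\ge0.109,\qquad 2pq^3\ge0.205,\qquad 2p^2q^3\ge\frac{2p^2q^4}{1+pq}\ge0.034.$$
Since $\zeta=\gamma/4\le0.025$, all four conditions follow from Lemma 5(ii).

*Step 3: Proof of (9) when $a\ge1$.* Lemma 3 gives $y\le y_1$, and so $y\le q(1-y)$. We also have $q\nu\le\lambda$. In Case 1 this holds because $\nu\le\lambda$, and in Case 2 because $\nu\le\frac43\lambda$ and $q<\frac34$. Hence $y\nu\le(1-y)\lambda$.

Using $\zeta\le\nu$ and $a+b\le d$, we get
$$y\big[(a-1)\nu+b\zeta\big]\le(1-y)\lambda(d-1).$$
Thus (9) follows once we show $\phi(y)\ge0$. The function $\phi$ is convex, with $\phi(y_1)=0$ and $\phi'(y_1)=\log q-\gamma\le0$. It is therefore non-negative on $[0,y_1]$, as required.

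*Step 4: Proof of (9) when $a=0$.* Write $\zeta_+=\max\{\zeta,0\}$. Since $b\le d$, the right-hand side of (9) is at most
$$y(\zeta_+-\gamma)+(1-y)\zeta+(d-1)\big[y\zeta_+-(1-y)\lambda\big].$$
The last term is non-positive, because $y\le q$ gives $y\le3(1-y)$, and $\lambda\ge3\zeta_+$. By the variational inequality (12) in Appendix A, it remains to check that
$$xe^{\zeta_+-\gamma}+(1-x)e^{\zeta}\le1.$$

In Case 1, the left-hand side is $xe^{-\gamma}+(1-x)e^\gamma$. This is convex in $\gamma$ and equals $1$ at $\gamma=0$ and at $\gamma=-\ell$. The claim follows from Lemma 5(i).

In Case 2, we have $x\ge0.49$ and $0<\zeta\le0.025$, so
$$xe^{-3\zeta}+(1-x)e^\zeta\le1-2.8\,x\zeta+1.1(1-x)\zeta<1.$$

The quadruple is therefore admissible, and Lemma 2 with Step 1 gives $\tau(p,\alpha)\ge(1-\alpha)\tau_{\rm pair}(p)$. Finally, since $y_1\ne\frac12$,
$$(1+q)h_2(p)=h_2(x)+(1-x)h_2(y_1)<2-x,$$
so $\tau_{\rm pair}(p)>h_2(p)$. ∎

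### C. Proof of Theorem 4 (Suboptimality at $p=\frac14$)

Here $\tau_{\rm pair}=\frac{23}{28}$. We describe an algorithm that runs in cycles. Each state lists the current live tests, up to renaming the items. An open item that belongs to no live test has its prior distribution, and is returned to the population.

In the table, tested items that do not appear in the live tests are drawn from the population. The numbers in parentheses count the items resolved, that is, cleared or certified.

| State | Live tests | Test | $\mathbb P(\text{neg.})$ | If negative | If positive | $V$ |
|---|---|---|---|---|---|---|
| 0 | none | $\{1,2,3\}$ | $27/64$ | end (3) | I (0) | $-1/224$ |
| I | $\{1,2,3\}$ | $\{1,4\}$ | $63/148$ | VI (2) | II (0) | $9/148$ |
| II | $\{1,2,3\},\{1,4\}$ | $\{2,5\}$ | $171/340$ | IV (2) | III (0) | $-172/595$ |
| III | $\{1,2,3\},\{1,4\},\{2,5\}$ | $\{5\}$ | $84/169$ | VI (2) | II (1) | $-2183/4732$ |
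| IV | $\{1,2\},\{2,3\}$ | $\{3,4\}$ | $9/19$ | end (3) | V (0) | $-13/28$ |
| V | $\{1,2\},\{2,3\},\{3,4\}$ | $\{4\}$ | $21/40$ | VI (2) | IV (1) | $-79/140$ |
| VI | $\{1,2\}$ | $\{1\}$ | $3/7$ | end (2) | end (1) | $-17/98$ |

The transition probabilities follow from the prior probabilities that the live tests of states I–VI are all positive. These are, in order,
$$\frac{37}{64},\quad\frac{85}{256},\quad\frac{169}{1024},\quad\frac{19}{64},\quad\frac{10}{64},\quad\frac7{16}.$$

The last column is the expected value, over the rest of the cycle, of
$$(\text{number of tests})-\tfrac{23}{28}\,(\text{number of items resolved}).$$
The chain is absorbing, so these values are the unique solution of the one-step equations
$$V=1+\mathbb E\big[V_{\rm next}-\tfrac{23}{28}\cdot(\text{items resolved})\big],\qquad V_{\rm end}=0.$$
The listed values can be checked by substitution.

Since $V=-\frac1{224}<0$ in state 0, a cycle uses strictly fewer than $\frac{23}{28}$ tests per resolved item, as a ratio of expectations. The renewal argument of Appendix B completes the proof. ∎

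### D. Proof of Corollary 1

Take an algorithm that identifies every defective set of size $k$ in $M(k,n)$ tests. Run it on a population in which $n'=n-\lceil n^{2/3}\rceil$ items are defective independently with probability $p$, and the remaining items are non-defective. Stop as soon as at most one set of size $k$ is consistent with the outcomes. This happens within $M(k,n)$ tests.

With probability $1-o(1)$, we have $k-2n^{2/3}\le|S|<k$. On this event, the final set $U$ of non-cleared items has size at most $k$. Otherwise there would be at least two sets of size $k$ between $S$ and $U$, and each of them would be consistent with the outcomes.

Outputting the members of $U$ among the $n'$ random items therefore achieves $0$-recovery on those items. The proof of Theorem 2 applies along any sequence of population sizes, so $M(k,n)\ge(\tau_0(p)-o(1))n'$. The corollary follows since $n'=n-o(n)$ and $\log_2\binom nk\le nh_2(k/n)$. ∎

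## IV. Conclusion

We have shown that adaptive group testing cannot meet the counting bound for $p^*<p\le p_{\rm U}$, even under approximate recovery. We have also determined the optimal number of tests per item for $0.275\le p\le p_{\rm U}$.

Several questions remain open. We do not determine $\tau(p,\alpha)$ for $p<0.275$, and we do not claim that $p^*$ is the exact prevalence at which the counting bound becomes unattainable. Our results place the lower end of the interval on which pairwise testing is asymptotically optimal in $[0.25,0.275]$, but do not identify it. Finally, Corollary 1 does not settle the conjecture of Hu, Hwang and Wang [11]. No bound on the expected number of tests under the i.i.d. prior can do so, since $\tau_{\rm pair}(\frac13)=\frac{14}{15}<1$.

## Appendix

### A. Standard Inequalities

- (Harris's inequality [15]) Under a product measure on $\{0,1\}^N$, increasing events $\mathcal A$ and $\mathcal B$ satisfy $\mathbb P(\mathcal A\cap\mathcal B)\ge\mathbb P(\mathcal A)\mathbb P(\mathcal B)$.
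- (Pinsker's inequality) $D(y\|x)\ge2(x-y)^2$.
- (Variational inequality) For all real $r$ and $s$,
$$D(y\|x)\ge yr+(1-y)s-\log\big(xe^r+(1-x)e^s\big).\tag{12}$$

### B. Proof of Theorem 1 (Pairwise Testing)

A cycle of pairwise testing uses $2-q^2$ tests and resolves $1+q$ items in expectation. Any item that it returns has its prior distribution, independently of the rest, so the cycles are i.i.d.

Run cycles on $N$ items until the population runs out, and test the boundedly many leftover items individually. By Wald's identity and the elementary renewal theorem, this identifies all $N$ items using $\tau_{\rm pair}(p)N+o(N)$ tests in expectation. The same argument applies to the cycles in Section III-C.

Take $N=\min\{n,\lceil(1-\alpha)n+n^{2/3}\rceil\}$ and output the defectives found. This achieves $\alpha$-recovery with no false positives, and it is exact recovery when $\alpha=0$. When $\alpha>0$, at least $(1-\alpha)pn$ defectives are found with probability $1-o(1)$, so truncating the output solves SUBSET. ∎

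### C. Proof of Lemma 5

Let $\delta=\log2-h(y_1)\ge0$ and $\omega=-\log(4x(1-x))\ge0$. Substituting the definitions gives
$$\ell=2\delta+\omega-2\Gamma.\tag{13}$$
On $[0.275,p_{\rm U}]$, we have $x\in[0.3819,0.5257]$ and $y_1\in[0.3819,0.421]$. Hence $\omega\le0.058$ and $\delta\le0.029$.

*Case 1.* Since $1\le1+y_1\le\frac32$ and $\Gamma\le0$, we have $\Gamma\le\gamma\le\frac23\Gamma$. By (13), $\ell\ge-2\Gamma\ge-2\gamma\ge0$. This gives $\lambda\ge0$ and $\gamma\ge-\ell$. It also gives $\gamma\ge-\frac\ell2\ge\frac12\log x=\log q$. Finally,
$$\nu=\ell+3\gamma\le\ell+2\Gamma=2\delta+\omega\le0.12.$$

*Case 2.* On $[0.275,p_{\rm U}]$,
$$\frac{d\Gamma}{dp}=-\frac{2q}{1-q^2}+\frac{\log(1/q)}{(1+q)^2}<0,$$
because the first term is at most $-2$ and the second is at most $0.2$. We have $\Gamma<0.0654$ at $p=0.275$, and $\Gamma<-0.004$ at $p=0.3$. Thus Case 2 implies $p<0.3$ and $0<\Gamma<0.0654$.

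For $0.275\le p\le0.3$, we have $y_1\in[0.411,0.421]$, $\delta\in[0.012,0.016]$ and $\omega\le0.003$. Hence $1.49\,\Gamma\le\gamma\le1.52\,\Gamma\le0.1$. Using (13),
$$\lambda-3\zeta=\ell+\tfrac54\gamma\ge2\delta-0.14\,\Gamma>0,$$
$$\nu=\ell+\tfrac94\gamma\le2\delta+\omega+1.42\,\Gamma\le0.13.$$
This completes the proof. ∎
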